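# Almost squareness and duality: the exact role of unconditionality, and almost square Lipschitz spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** García-Lirola and Rueda Zoca proved that a dual Banach space cannot be unconditionally almost square. Their hypothesis asks for families of witnesses whose signed sums have norm at most $1+\varepsilon$. We show that any finite bound suffices, even if the family witnesses only local almost squareness, and that no unbounded growth rate suffices. We determine the sharp trade-off between unconditionality and almost squareness. We also construct almost square spaces of Lipschitz functions, answering a question of the same authors, and find the least distortion of a dual almost square norm on $\ell_\infty$, answering a question of Abrahamsen, Hájek and Troyanski. Finally, we characterise the little Lipschitz spaces that are isomorphic to dual spaces.

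## 1. Introduction

Banach spaces are real. For a nonempty family $\mathbf x=(x_\gamma)_{\gamma\in\Gamma}$ in the unit sphere $S_X$, put
$$u_n(\mathbf x)=\sup\Big\{\Big\|\sum_{\gamma\in F}\xi_\gamma x_\gamma\Big\|: |F|\le n,\ \xi_\gamma=\pm1\Big\},$$
$$s_k(\mathbf x)=\sup_{y_1,\dots,y_k\in S_X}\ \inf_{\gamma\in\Gamma}\ \max_{i,\pm}\|y_i\pm x_\gamma\|-1.$$
Let $u=\sup_nu_n$ and $s=\sup_ks_k$. The function $t\mapsto\max_\pm\|ty\pm x\|$ is even and convex, so $S_X$ may be replaced by the unit ball $B_X$ in the definition of $s_k$.

In this notation, $X$ is:

- *almost square* (ASQ) if some family has $s=0$;
- *locally almost square* (LASQ) if some family has $s_1=0$;
- *unconditionally almost square* (UASQ) if for every $\varepsilon>0$ some family has $s=0$ and $u\le1+\varepsilon$.

The first two notions come from [2] and the third from [9].

For a pointed metric space $M$, let $\mathrm{Lip}_0(M)$ be the space of Lipschitz functions vanishing at $0$, normed by the Lipschitz constant. It is a dual space. Write $m_{xy}(f)=(f(x)-f(y))/d(x,y)$. The subspace $\mathrm{lip}(M)$ consists of those $f$ with $m_{xy}(f)\to0$ as $d(x,y)\to0$. The subspace $S(M)$ consists of those $f\in\mathrm{lip}(M)$ for which also $m_{xy}(f)\to0$ as $\max\{d(0,x),d(0,y)\}\to\infty$. Both limits are uniform in the pair $(x,y)$.

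### Previous results

The main theorem of García-Lirola and Rueda Zoca [9, Theorem 2.5] says that **no dual space is UASQ**. Its proof needs $u$ to be close to $1$, so that one term dominates the sum of the whole family.

Some hypothesis is necessary. Abrahamsen, Hájek and Troyanski [1] constructed a bidual ASQ norm on $\ell_\infty$ with $\frac12\|\cdot\|_\infty\le\|\cdot\|\le2\|\cdot\|_\infty$, that is, with distortion $4$. They asked whether this is optimal [1, Section 3]. Dual spaces with transfinite versions of ASQ appear in [4].

The space $\mathrm{Lip}_0(M)$ is not ASQ if $M$ is bounded and uniformly discrete, or if $M$ embeds bi-Lipschitzly in some $\mathbb R^k$ [9, Propositions 4.1 and 4.3]. Its canonical predual is never ASQ [10]. Question 6.2 of [9] asks whether $\mathrm{Lip}_0(M)$ is ASQ for some uniformly discrete $M$. I know of no earlier example for any metric space.

The spaces $\mathrm{lip}(M)$ and $S(M)$ were shown not to be isometric to duals under various hypotheses, for instance when $M$ is locally compact, totally disconnected and not uniformly discrete [9, Theorem 3.6].

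### New results

**Theorem A.** *Let $X$ be a dual Banach space, and let $\mathbf x$ be a family in $S_X$ with $u(\mathbf x)\le C<\infty$. Then:*

(a) $s_1(\mathbf x)\ge2^{-13C}$.

(b) $s_k(\mathbf x)\ge\frac1C\big(1-\frac{2(C-1)}k\big)$ *for every $k$. In particular $s(\mathbf x)\ge1/C$.*

*Moreover:*

(c) *For every $C\ge1$, some dual space contains a family with $u=C$ and $s=1/C$.*

(d) *For every $\varphi:\mathbb N\to[1,\infty)$ tending to infinity, some dual space contains a family with $s=0$ and $u_n\le\varphi(n)$ for all $n$.*

Part (a) improves [9, Theorem 2.5] in two ways. The constant $1+\varepsilon$ becomes an arbitrary finite constant, and finite sets of test vectors become single vectors. Parts (c) and (d) show that the bound $1/C$ and the boundedness hypothesis are optimal. The numerical constant in (a) is not claimed to be optimal.

**Theorem B.**

(a) *If $X$ is UASQ, every projection of $X^{**}$ onto $X$ has norm at least $2$. Hence $X$ has Banach–Mazur distance at least $2$ from every dual space. The value $2$ is attained.*

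(b) *There is a bidual ASQ norm on $\ell_\infty$ with $\|\cdot\|_\infty\le\|\cdot\|\le2\|\cdot\|_\infty$. No LASQ norm on $\ell_\infty$ has smaller distortion.*

Graphs are simple and carry their shortest-path metric. An *$n$-spanner* of $G$ is a subgraph $H$ on the same vertex set with $d_H(x,y)\le n$ for every edge $xy$ of $G$. A *spanner* is an $n$-spanner for some $n$.

**Theorem C.**

(a) *Let $G$ be a connected graph with at least one edge. Then $\mathrm{Lip}_0(G)$ is ASQ if and only if every spanner of $G$ has infinite chromatic number. Some locally finite graphs have this property, so [9, Question 6.2] has a positive answer.*

(b) *There is a doubling metric space $M$ such that the vector-valued space $\mathrm{Lip}_0(M,E)$ is ASQ for every nonzero superreflexive $E$, in particular for $E=\mathbb R$. One can take $M$ uniformly discrete, or compact with exactly one accumulation point.*

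**Theorem D.** *Let $M$ be any pointed metric space, and let $W$ be $\mathrm{lip}(M)$ or $S(M)$. The following are equivalent:*

(i) *The limits defining $W$ are uniform over $f\in B_W$.*

(ii) *$W$ is weak\*-closed in $\mathrm{Lip}_0(M)$.*

(iii) *$W$ is isomorphic to a dual space.*

(iv) *$W$ is complemented in $W^{**}$.*

*For $W=\mathrm{lip}(M)$, these conditions fail exactly when $W$ is UASQ.*

## 2. A colouring lemma

When $K$ is the identity matrix, the following is a matrix partition lemma of K. Ball, published in [6]. We adapt its symmetrisation proof (see also [12]) to a general kernel.

**Lemma 1.** *Let $(a_{\gamma\eta})_{\gamma,\eta\in\Gamma}$ be a nonnegative matrix with zero diagonal and row sums at most $b$. Let $K$ be a symmetric nonnegative $N\times N$ matrix with row sums at most $\kappa$. Then there is $c:\Gamma\to\{1,\dots,N\}$ such that*
$$\sum_\eta a_{\gamma\eta}K(c(\gamma),c(\eta))\le\frac{2b\kappa}N\qquad(\gamma\in\Gamma).$$

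*Proof.* Suppose first that $\Gamma$ is finite. Write $A=(a_{\gamma\eta})$ and fix $\beta>b$. The series $\pi=\sum_{n\ge0}\beta^{-n}\mathbf 1A^n$ converges to a strictly positive row vector with $\pi A\le\beta\pi$. The symmetric weights
$$w_{\gamma\eta}=\pi_\gamma a_{\gamma\eta}+\pi_\eta a_{\eta\gamma}$$
therefore satisfy $w_{\gamma\gamma}=0$ and $\sum_\eta w_{\gamma\eta}\le2\beta\pi_\gamma$.

Choose $c$ minimising $\sum_{\gamma,\eta}w_{\gamma\eta}K(c(\gamma),c(\eta))$. Recolouring a single $\gamma$ cannot decrease this sum. Averaging over the $N$ possible colours of $\gamma$ gives
$$\pi_\gamma\sum_\eta a_{\gamma\eta}K(c(\gamma),c(\eta))\le\sum_\eta w_{\gamma\eta}K(c(\gamma),c(\eta))\le\frac1N\sum_{j=1}^N\sum_\eta w_{\gamma\eta}K(j,c(\eta))\le\frac{2\beta\kappa\pi_\gamma}N.$$
There are finitely many colourings, so we may let $\beta\downarrow b$.

For general $\Gamma$ and finite $F\subset\Gamma$, consider the colourings of $\Gamma$ that satisfy the conclusion for the submatrix indexed by $F$. They form a nonempty closed subset of the compact space $\{1,\dots,N\}^\Gamma$. These sets decrease as $F$ grows, so they have a common element, which is the required colouring. ∎

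## 3. Proofs of Theorems A and B(a)

Let $X=Y^*$ and $u(\mathbf x)\le C$. Then $\sum_\eta|x_\eta(f)|\le C\|f\|$ for every $f\in Y$. So for each $t\in[-1,1]^\Gamma$, the formula
$$z_t(f)=\sum_\eta t_\eta x_\eta(f)$$
defines an element $z_t\in X$ with $\|z_t\|\le C$.

Fix $0<\delta\le\frac14$ and choose $f_\gamma\in S_Y$ with $x_\gamma(f_\gamma)\ge1-\delta$. Evaluating at $f_\gamma$ gives
$$\max_\pm\Big\|\frac{z_t}C\pm x_\gamma\Big\|\ge1-\delta+\frac{|z_t(f_\gamma)|}C.\tag{1}$$
Put $a_{\gamma\eta}=|x_\eta(f_\gamma)|$ for $\eta\ne\gamma$, and $a_{\gamma\gamma}=0$. The row sums of this matrix are at most $b=C-1+\delta$.

**Proof of A(b).** Apply Lemma 1 with $K$ the $k\times k$ identity matrix. Let $t^j$ be the indicator of the $j$-th colour class. If $c(\gamma)=j$, then
$$z_{t^j}(f_\gamma)\ge1-\delta-2b/k.$$
Using the $k$ vectors $z_{t^j}/C\in B_X$ in (1), we obtain
$$s_k(\mathbf x)\ge-\delta+(1-\delta-2b/k)/C.$$
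Now let $\delta\to0$. ∎

**Proof of A(a).** Take $\delta=2^{-13C}$ and $N=\lceil12b\rceil$, so that $1\le N\le12C-10$. Lemma 1 with $K(i,j)=2^{-|i-j|}$ and $\kappa=3$ gives a colouring with
$$\sum_\eta a_{\gamma\eta}2^{-|c(\gamma)-c(\eta)|}\le\tfrac12\qquad(\gamma\in\Gamma).\tag{2}$$

Define $t_\gamma=\pm2^{-c(\gamma)}$ by induction on the colour. Once $t$ is defined on all colours below $c(\gamma)$, put
$$p_\gamma=\sum_{c(\eta)<c(\gamma)}t_\eta x_\eta(f_\gamma),$$
and choose the sign of $t_\gamma$ so that $t_\gamma p_\gamma\ge0$. The sign choice controls the earlier colours, and (2) controls the others:
$$|z_t(f_\gamma)|\ge|p_\gamma+t_\gamma x_\gamma(f_\gamma)|-\sum_{c(\eta)\ge c(\gamma)}2^{-c(\eta)}a_{\gamma\eta}\ge2^{-c(\gamma)}\Big(1-\delta-\frac12\Big)\ge2^{-N-2}.$$
This holds for every $\gamma$. By (1) and $C\le2^C$, the single vector $z_t/C$ shows that
$$s_1(\mathbf x)\ge2^{8-12C}/C-\delta\ge2^{8-13C}-2^{-13C}\ge2^{-13C}.\qquad∎$$

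**Proof of A(c).** We use a variant of the norms in [1, Section 2]. For an integer $m\ge C^2$, let $E(C,m)$ be $\ell_\infty$ with the norm
$$\|y\|=\max\Big\{\|y\|_\infty,\ \frac Cm\sup_{|F|\le m}\sum_{j\in F}|y(j)|\Big\}.$$
This equivalent norm is weak\* lower semicontinuous, so it is a dual norm. The unit vectors $e_j$ have norm one. A signed sum of $n$ of them has norm
$$\max\{1,\ C\min(n,m)/m\}.\tag{3}$$
Thus $u((e_j))=C$.

A vector in the unit ball has fewer than $m$ coordinates of modulus greater than $1/C$. Given finitely many such vectors $y_i$, choose $j$ with $|y_i(j)|\le1/C$ for all $i$. Then
$$\|y_i\pm e_j\|\le\max\{1+1/C,\ 1+C/m\}=1+1/C.\tag{4}$$
Hence $s((e_j))\le1/C$, and equality follows from A(b). ∎

**Proof of A(d).** For each $p\in\mathbb N$, choose $m_p\ge p^2$ such that $\varphi(n)\ge p$ whenever $n>m_p/p$. Let $X$ be the $\ell_\infty$-sum of the spaces $E(p,m_p)$, which is a dual space. Let $\mathbf x$ consist of the unit vectors of all the summands.

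By (4), $s(\mathbf x)\le1/p$ for every $p$, so $s(\mathbf x)=0$. Consider a signed sum of at most $n$ members of $\mathbf x$. By (3), its $p$-th component has norm at most $1$ if $n\le m_p/p$, and at most $p\le\varphi(n)$ otherwise. So $u_n(\mathbf x)\le\varphi(n)$. ∎

**Proof of B(a).** Suppose that $P:X^{**}\to X$ is a projection of norm $\lambda<2$. Choose a family with $s(\mathbf x)=0$ and $u(\mathbf x)\le C<2/\lambda$. Its weak\* sum $z=\sum_\gamma x_\gamma\in X^{**}$ satisfies $\|z\|\le C$ and $\|2x_\gamma-z\|\le C$ for every $\gamma$. Thus $y=Pz/2$ lies in $B_X$, and
$$\|x_\gamma+y\|\ge2-\|x_\gamma-y\|\ge2-\lambda C/2>1\qquad(\gamma\in\Gamma).$$
This contradicts $s_1(\mathbf x)=0$. The statement about distance follows because a dual space is $1$-complemented in its bidual.

For sharpness, let $\mathcal U$ be a free ultrafilter on $\mathbb N$. The space $X=\{x\in\ell_\infty:\lim_{\mathcal U}x=0\}$ is UASQ [9, Example 2.2]. For $x\in X$ and $t\in\mathbb R$ we have $|t|\le\|x-t\mathbf 1\|_\infty$, and hence $\|x\|_\infty\le2\|x-t\mathbf 1\|_\infty$. So the quotient map is an isomorphism of distortion at most $2$ from $X$ onto the dual space $\ell_\infty/\mathbb R\mathbf 1$. ∎

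## 4. Graphs: proofs of Theorems C(a) and B(b)

For a function on a connected graph, $\operatorname{Lip}(f)$ is the supremum of $|f(x)-f(y)|$ over the edges $xy$.

**Lemma 2.** *Let $G$ be a connected graph all of whose $n$-spanners have chromatic number greater than $(n+1)^k$. Let $f_1,\dots,f_k$ be $1$-Lipschitz real functions on $G$. Then there is $g:G\to[-\frac12,\frac12]$ with $\operatorname{Lip}(g)=1$ and $\operatorname{Lip}(f_i\pm g)\le1+1/n$ for all $i$.*

*Proof.* Let $H$ be the spanning subgraph formed by the edges $xy$ with $\max_i|f_i(x)-f_i(y)|\ge1/n$. Colour each vertex $x$ by
$$\big(\lfloor nf_i(x)\rfloor\bmod(n+1)\big)_{i\le k}.$$
If $xy$ is an edge of $H$, then $1\le|\lfloor nf_i(x)\rfloor-\lfloor nf_i(y)\rfloor|\le n$ for some $i$. So this is a proper colouring of $H$ with at most $(n+1)^k$ colours, and $H$ is not an $n$-spanner.

Choose an edge $vw$ of $G$ with $d_H(v,w)>n$, where the value $\infty$ is allowed. Put
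$$g=\min\{1,\ d_H(v,\cdot)/n\}-\tfrac12.$$
Then $g(w)-g(v)=1$, so $\operatorname{Lip}(g)=1$. Along an edge of $H$, the function $g$ changes by at most $1/n$. Along any other edge, every $f_i$ changes by less than $1/n$. This proves the estimate. ∎

Erdős [8] proved that there are finite graphs whose girth and chromatic number both exceed any given bound. Fix finite connected graphs $G_n$ with girth greater than $n+1$ and chromatic number greater than $(n+1)^n$. An edge omitted from an $n$-spanner lies on a cycle of length at most $n+1$. Hence the only $n$-spanner of $G_n$ is $G_n$ itself.

**Proof of C(a).** If every spanner has infinite chromatic number, Lemma 2 applies for all $n$ and $k$. Replacing $g$ by $g-g(0)$ shows that $\mathrm{Lip}_0(G)$ is ASQ.

Conversely, suppose that an $n$-spanner $H$ has a proper colouring with nonempty classes $A_1,\dots,A_k$. The functions $f_i=\mathbf 1_{A_i}-\mathbf 1_{A_i}(0)$ have norm one. Along each edge of $H$, one of them changes by exactly $1$. So if $\|f_i\pm g\|\le1+\varepsilon$ for all $i$, then $g$ changes by at most $\varepsilon$ along each edge of $H$. This gives $\|g\|\le n\varepsilon$. Taking $\varepsilon<1/n$ shows that $\mathrm{Lip}_0(G)$ is not ASQ.

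For an example, take the disjoint union of the graphs $G_n$ and join each $G_n$ to $G_{n+1}$ by one edge. The result is connected and locally finite, and each of its cycles lies in a single $G_m$. Therefore an $n$-spanner contains every $G_m$ with $m\ge n$, and has infinite chromatic number. ∎

**Proof of B(b).** Let $E_n$ be the space of tuples $y=(y_1,\dots,y_{n^2})$ of real functions on $G_n$, with the norm
$$\|y\|=\max\Big\{\max_j\|y_j\|_\infty,\ \ \max_j\operatorname{Lip}(y_j),\ \ \frac2n\max_{|J|=n}\sum_{j\in J}\|y_j\|_\infty\Big\}.$$
Clearly $\|y\|_\infty\le\|y\|\le2\|y\|_\infty$.

Let $y^1,\dots,y^n\in B_{E_n}$. Each $y^i$ has at most $n-1$ components with supremum norm greater than $\frac12$. So there is an index $j$ with $\|y^i_j\|_\infty\le\frac12$ for all $i$. Apply Lemma 2 to $y^1_j,\dots,y^n_j$. Let $h\in E_n$ have the resulting function $g$ in position $j$ and zero elsewhere.

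Then $\|h\|=1$. The three terms defining $\|y^i\pm h\|$ are at most $1$, $1+1/n$ and $1+1/n$, respectively. It follows that $(\bigoplus_nE_n)_{\ell_\infty}$ is ASQ. This space is $\ell_\infty$ with a norm satisfying the required bounds, and it is the bidual of $(\bigoplus_nE_n)_{c_0}$.

For optimality, suppose that $\|\cdot\|_\infty\le\|\cdot\|\le\lambda\|\cdot\|_\infty$, and let $y=\mathbf 1/\|\mathbf 1\|$. Every $h$ with $\|h\|=1$ satisfies
$$\max_\pm\|y\pm h\|\ge\max_\pm\|y\pm h\|_\infty=\frac1{\|\mathbf 1\|}+\|h\|_\infty\ge\frac2\lambda.$$
So LASQ forces $\lambda\ge2$. ∎

## 5. Doubling spaces: proof of Theorem C(b)

We add shortcuts to the Laakso graphs (see [13]). Shortcut metrics were used for other purposes by Le Donne, Li and Rajala [14], and on Laakso spaces by Bate and Wald [5]. Lemma 5 adapts the usual uniform convexity argument for such graphs (see [11]).

In a graph with edge lengths, the *slope* of a map on an edge is the norm of its increment divided by the length of the edge. The Lipschitz constant for the path metric is the supremum of the slopes.

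### The finite pieces

Fix $L\in\mathbb N$. Let $\mathcal L_0$ be a single directed *ordinary* edge of length $1$, starting at the base point. To obtain $\mathcal L_{j+1}$ from $\mathcal L_j$, keep all existing shortcuts. Replace each ordinary edge $xy$, of length $\ell=4^{-j}$, by a gadget with four new vertices $a,v,w,b$, consisting of:

- six directed ordinary edges $xa,\ av,\ aw,\ vb,\ wb,\ by$, each of length $\ell/4$;
- one *shortcut* $vw$ of length $\ell/(2L)$.

Let $V_j=V_j(L)$ be the vertex set of $\mathcal L_j$ with the path metric, ignoring directions.

A gadget meets the rest of the graph only at $x$ and $y$, and the shortest path from $x$ to $y$ inside it has length $\ell$. Hence refinement preserves distances between existing vertices. This remains true if an existing shortcut is deleted first.

Call a metric space *$D$-doubling* if, for every $r>0$, each subset whose nonzero distances all lie in $(r,4r]$ has at most $D$ points. This implies that every closed ball of radius $2r$ is covered by $D$ closed balls of radius $r$. The property passes to subsets and rescalings.

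**Lemma 3.** *Every $V_n(L)$ is $D$-doubling with $D=3^{34}$.*

*Proof.* It suffices to treat $V=\bigcup_nV_n$. Every vertex descending from an ordinary edge $xy$ of length $\ell$ lies on a directed path of length $\ell$ from $x$ to $y$. So $\operatorname{diam}V\le1$, and every point of $V$ is within $4^{-j}/2$ of $V_j$.

Let $A\subset V$ have at least two points, with nonzero distances in $(r,4r]$. Then $r<1$, so we can choose $j\ge1$ with $4^{-j}\le r<4^{1-j}$. Move each point of $A$ by at most $4^{-j}/2$ into $V_j$. This map is injective, and its image has diameter less than $17\cdot4^{-j}$.

A shortest path in $\mathcal L_j$ between two image points thus has at most $16$ ordinary edges. No two shortcuts share a vertex, so the path has at most $33$ edges in all. Since $\mathcal L_j$ has maximum degree $3$, we get $|A|\le3^{34}$. ∎

**Lemma 4.** *For every shortcut of $\mathcal L_n$, some $g:V_n\to\mathbb R$ has slope $1$ on that shortcut and slope at most $1/L$ on every other edge.*

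*Proof.* Let the shortcut be $vw$, of length $\ell/(2L)$. Let $d'$ be the path metric after this edge is deleted. At the stage when $v$ and $w$ are created, they are then nonadjacent, all remaining edges at them have length $\ell/4$, and they share the neighbour $a$. So $d'(v,w)=\ell/2$. Later refinements preserve this value. Take $g=d'(v,\cdot)/L$. ∎

**Lemma 5.** *Let $Z$ be uniformly convex, $L\in\mathbb N$ and $\eta>0$. There is $n$ such that every $1$-Lipschitz map $F:V_n(L)\to Z$ has slope at most $\eta$ on some shortcut.*

*Proof.* Put $\tau=\eta/L$. By uniform convexity there is $\theta>0$ such that
$$\|z\|,\|z'\|\le m\le1\ \text{ and }\ \|z-z'\|>\tau\quad\Longrightarrow\quad\|z+z'\|\le2m-\theta.\tag{5}$$
Here $\theta$ can be taken independent of $m$, because the hypotheses force $m>\tau/2$. Choose $n>4/\theta$.

For an ordinary edge $xy$ of $\mathcal L_j$, where $j\le n$, put $D_{xy}=4^j(F(y)-F(x))$. Let $m_j\in[0,1]$ be the largest norm of these vectors. Some $j<n$ satisfies $m_{j+1}-m_j\le1/n$. Choose an ordinary edge $xy$ of $\mathcal L_j$ with $\|D_{xy}\|=m_j$. In its gadget,
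$$4D_{xy}=D_{xa}+D_{av}+D_{vb}+D_{by}.$$
Therefore
$$\|D_{xa}+D_{av}\|\ge4m_j-2m_{j+1}\ge2m_{j+1}-4/n>2m_{j+1}-\theta.$$
By (5), $\|D_{xa}-D_{av}\|\le\tau$. In the same way, $\|D_{xa}-D_{aw}\|\le\tau$. The slope of $F$ on $vw$ is $\frac L2\|D_{av}-D_{aw}\|\le L\tau=\eta$. ∎

### Gluing

Enumerate the finite spaces $V_n(L)$, for $n,L\ge1$, as $P_1,P_2,\dots$. Let $I_i$ denote the smallest interval containing the nonzero distances of $P_i$. Rescale the pieces so that either
$$\min I_{i+1}>8\max I_i\ \text{ for all }i,\qquad\text{or}\qquad\max I_{i+1}<\tfrac18\min I_i\ \text{ for all }i.$$
Let $M$ be obtained by identifying the base points, with the path metric. In the first case $M$ is uniformly discrete. In the second it is compact, with $0$ as its only accumulation point.

To see that $M$ is doubling, let $A\subset M$ have nonzero distances in $(r,4r]$. The pieces with $\max I_i<r/2$ together contain at most one point of $A$. So do the pieces with $\min I_i>4r$. For every other piece, $I_i$ meets $[r/2,4r]$, and there is at most one such piece. Thus $|A|\le D+2$ by Lemma 3.

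Now let $E\ne\{0\}$ be superreflexive, let $f_1,\dots,f_k$ be unit vectors of $\mathrm{Lip}_0(M,E)$, and fix $L$. By Enflo's theorem [7], $E^k$ has a uniformly convex norm $|\cdot|$ with
$$\alpha\max_i\|z_i\|\le|z|\le\max_i\|z_i\|$$
for some $\alpha>0$. The map $F=(f_1,\dots,f_k)$ is $1$-Lipschitz for this norm.

Lemmas 4 and 5 are invariant under rescaling. Lemma 5 with $\eta=\alpha/L$ gives a piece with parameter $L$, and a shortcut in it, on which every $f_i$ has slope at most $1/L$. Take $g$ from Lemma 4 for this shortcut. Subtract $g(0)$, extend by zero to the other pieces, and multiply by a unit vector of $E$.

The resulting map $h$ has norm one. On the chosen shortcut every $f_i$ has slope at most $1/L$, and on every other edge $h$ has slope at most $1/L$. Hence $\|f_i\pm h\|\le1+1/L$ for all $i$. Since $L$ was arbitrary, $\mathrm{Lip}_0(M,E)$ is ASQ. ∎

## 6. Little Lipschitz spaces: proof of Theorem D

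If (i) holds, then $B_W$ is pointwise closed, hence weak\*-closed. The Krein–Šmulian theorem gives (ii). The implications (ii)⇒(iii)⇒(iv) are standard. It remains to show that if (i) fails, then so does (iv).

**Step 1: a criterion.** Condition (iv) fails if there are $g_n\in W$ with uniformly bounded finite signed sums, and a weak\*-null sequence $(\phi_n)$ in $W^*$, with $\inf_n|\phi_n(g_n)|>0$.

Indeed, a projection $P:W^{**}\to W$ would give a bounded operator $T:\ell_\infty\to W$, defined by $Tt=P(w^*\text{-}\sum_n t_ng_n)$, with $Te_n=g_n$. Phillips's lemma [15] says that every weak\*-null sequence $(\mu_n)$ in $\ell_\infty^*$ satisfies $\sum_j|\mu_n(e_j)|\to0$. For $\mu_n=\phi_n\circ T$ this gives $\phi_n(g_n)\to0$, a contradiction.

**Step 2: escaping sequences.** Call a sequence $(g_n)$ in $S_W$ *escaping* if one of the following holds:

- $\|g_n\|_\infty\to0$;
- $W=S(M)$, and on each ball of $M$ the functions $g_n$ eventually vanish.

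Let $(g_n)$ be escaping, $f\in B_W$ and $\varepsilon>0$. On the set of pairs with $|m_{xy}(f)|>\varepsilon$, the distance $d(x,y)$ is bounded away from zero. If $W=S(M)$, these pairs also lie in one ball. So $m_{xy}(g_n)\to0$ uniformly on this set. Consequently
$$\limsup_n\|f\pm g_n\|\le1\qquad(f\in B_W).\tag{6}$$

By [9, Proposition 2.3 and its proof], (6) implies that $W$ is UASQ and that a subsequence of $(g_n)$ has uniformly bounded signed sums. If $\phi_n\in S_{W^*}$ satisfies $\phi_n(g_n)=1$, then $1+|\phi_n(f)|\le\max_\pm\|f\pm g_n\|$. So $(\phi_n)$ is weak\*-null by (6). By Step 1, (iv) fails whenever an escaping sequence exists.

**Step 3: truncation.** Assume that (i) fails. Then there are $c>0$, functions $f_n\in B_W$ and pairs $x_n\ne y_n$ with $m_{x_ny_n}(f_n)\ge c$. Writing $d_n=d(x_n,y_n)$, we can arrange that either $d_n\to0$, or $W=S(M)$ and $\max\{d(0,x_n),d(0,y_n)\}\to\infty$. In both cases $(m_{x_ny_n})$ is weak\*-null in $W^*$.

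The interval $[f_n(y_n),f_n(x_n)]$ has length at least $cd_n$. So it contains an interval $J_n$ of length $cd_n/4$ at distance at least $cd_n/4$ from $0$. Put
$$h_n(x)=\int_0^{f_n(x)}\mathbf 1_{J_n}(t)\,dt.$$
Then $h_n\in B_W$, and
$$m_{x_ny_n}(h_n)=c/4,\qquad\|h_n\|_\infty\le cd_n/4,\qquad h_n=0\text{ on }B(0,cd_n/4).$$
If a subsequence of $(d_n)$ tends to $0$ or to $\infty$, the corresponding functions $h_n/\|h_n\|$ form an escaping sequence.

This settles the case $W=\mathrm{lip}(M)$, and shows that $\mathrm{lip}(M)$ is UASQ when (i) fails. When (i) holds, $\mathrm{lip}(M)$ is isometrically a dual space by (ii), so it is not UASQ.

**Step 4: the remaining case.** We may now assume that $W=S(M)$ has no escaping sequence. Then $(d_n)$ is bounded, and there is a constant $R$ with $\|f\|\le R\|f\|_\infty$ for all bounded $f\in W$. It follows that
$$\mathcal B=\{f\in\ell_\infty(M):f-f(0)\in W\}$$
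is closed in $\ell_\infty(M)$, and that $Q:\mathcal B\to W$, $Qf=f-f(0)$, is bounded.

The space $\mathcal B$ is a unital algebra, because
$$|m_{xy}(fg)|\le\|f\|_\infty|m_{xy}(g)|+\|g\|_\infty|m_{xy}(f)|.$$
So we can identify $\mathcal B$ with $C(\Omega)$ for a compact Hausdorff space $\Omega$. Evaluations at points of $M$ become Dirac measures.

The measures $\mu_n=m_{x_ny_n}\circ Q$ lie in $\ell_1(\Omega)$ and form a weak\*-null sequence. Testing on $h_n$ gives $\|\mu_n\|\ge1/d_n$, which is bounded away from zero. By the Schur property of $\ell_1(\Omega)$, the set $\{\mu_n\}$ is not relatively weakly compact.

Grothendieck's criterion [3, Section 5.3] says that a bounded set of Radon measures is relatively weakly compact if and only if $|\mu|(U_j)\to0$ uniformly on the set, for every sequence of disjoint open sets $U_j$. Hence there are $\varepsilon>0$, disjoint open sets $U_j$ and indices $n_j$ with $|\mu_{n_j}|(U_j)>\varepsilon$. Each $\mu_n$ is finite, so $n_j\to\infty$.

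Choose $v_j$ in the unit ball of $C(\Omega)$, vanishing off $U_j$, with $\mu_{n_j}(v_j)>\varepsilon$. The signed sums of the functions $Qv_j$ have norm at most $\|Q\|$. Step 1, applied to $Qv_j$ and $m_{x_{n_j}y_{n_j}}$, shows that (iv) fails. ∎
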